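\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\Tk}{T_{\mathrm{kin}}}
\newcommand{\ii}{\mathsf i}
\newcommand{\oo}{\mathsf o}

\begin{document}
\title{The wave kinetic approximation for NLS beyond the scaling law $\alpha=L^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the cubic nonlinear Schr\"odinger equation on a generic rectangular torus of size $L$ in dimension $d\ge3$, with Gaussian random data and nonlinearity of strength $\alpha=L^{-\gamma}$. The wave kinetic equation has been derived for $0<\gamma\le1$. For $\gamma>1$, Deng and Hani justified it only up to times of about $L/\alpha$, a power of $L$ short of the kinetic time $\Tk\sim\alpha^{-2}$.

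For isotropic spectra, subject to a mild monotonicity condition when $d=3$, we reach $L^{-\delta}\Tk$ for every $\delta>0$. The range is $1<\gamma\le4/3$ if $d=3$, and $1<\gamma\le3/2$ if $d\ge4$. The proof sums exactly the chains of interactions that transfer momentum along a coordinate axis, and expands around the result.
\end{abstract}
\maketitle

\section{Introduction}

Wave turbulence theory predicts that the spectrum of a large system of weakly interacting random waves obeys a kinetic equation, much as a dilute gas obeys Boltzmann's equation. The prediction involves a large box limit and a weak nonlinearity limit, and part of the problem is to decide how the two may be related. This paper concerns the regime where the nonlinearity is very weak.

We use the setting of Deng and Hani \cite{DH1}. For $\beta\in[1,2]^d$ put $\Delta_\beta=\frac1{2\pi}\sum\beta_i\partial_i^2$ and $|\xi|_\beta^2=\sum\beta_i\xi_i^2$. On the torus $[0,L]^d$ consider
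\begin{equation}\tag{NLS}\label{nls}
i\partial_tu-\Delta_\beta u+\lambda^2|u|^2u=0,\qquad \widehat u(0,k)=\sqrt{\nin(k)}\,g_k,\quad k\in L^{-1}\Z^d.
\end{equation}
Here $\widehat u(k)=\int u\,e^{-2\pi ik\cdot x}dx$, and the $g_k$ are independent normalized complex Gaussians. The strength of the nonlinearity is $\alpha=\lambda^2L^{-d}$. With constants normalized as in \cite{DH2}, the kinetic time is $\Tk=1/(2\alpha^2)$ and the wave kinetic equation is $\partial_\tau n=\mathcal K(n)$, where
\begin{multline*}
\mathcal K(n)(\xi)=\int\Big\{n(\xi_1)n(\xi_2)n(\xi_3)+n(\xi)\big[n(\xi_1)n(\xi_3)-n(\xi_2)n(\xi_3)-n(\xi_1)n(\xi_2)\big]\Big\}\\
\times\delta_{\R}\big(|\xi_1|_\beta^2-|\xi_2|_\beta^2+|\xi_3|_\beta^2-|\xi|_\beta^2\big)\,d\xi_1d\xi_3,\qquad \xi_2=\xi_1+\xi_3-\xi .
\end{multline*}
Below the kinetic time, the prediction is that for some $\theta>0$
\begin{equation}\label{approx}
\E|\widehat u(t,k)|^2=\nin(k)+\frac t{\Tk}\mathcal K(\nin)(k)+O_{\ell^\infty_k}\Big(L^{-\theta}\frac t{\Tk}\Big).
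\end{equation}
As usual, the expectation is restricted to the event that a smooth solution exists.

The first result of this form is due to Buckmaster, Germain, Hani and Shatah \cite{BGHS}. Collot--Germain \cite{CG1} and Deng--Hani \cite{DH1} came within an arbitrarily small power of $\Tk$ for special scaling laws $\alpha=L^{-\gamma}$. Deng and Hani then reached $\Tk$ for $\gamma=1$ \cite{DH2} and for $0<\gamma<1$ \cite{DH3}. In the same range they covered the whole lifespan of the kinetic solution \cite{DH4}.

For generic $\beta$, the count of exact resonances allows every $\gamma<d/2$, but it is noted in \cite{DH2} that $\gamma>1$ appears to need new ideas. Collot and Germain \cite{CG2} controlled the iterates for such scalings on generic \emph{non-rectangular} tori, where the obstruction studied below is absent. On rectangular tori, the best published result known to us is the following case of \cite[Theorem 1.3]{DH1}.

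\medskip\noindent\textbf{Theorem A} (Deng--Hani). \emph{Let $d\ge3$, let $\beta$ be generic, let $\nin\ge0$ be Schwartz, and let $\delta>0$. If $L^2\le T\le L^{d-\delta}$ and $\alpha\le L^{1-\delta}T^{-1}$, then \eqref{approx} holds for $L^\delta\le t\le T$.}
\medskip

For $\gamma>1$ this misses $\Tk$ by the factor $L^{\gamma-1}$.

\subsection{Statement of the results}
We make the following hypothesis.
\begin{itemize}
\item[(H)] $\nin\ge0$ is Schwartz and depends only on $|\xi|_\beta$. If $d=3$, then also $\nin(0)>0$, and $\nin(R\xi)\le C\nin(\xi)$ for all $\xi$ and all $1\le R\le2$.
\end{itemize}
The first condition says that the spectrum is isotropic in the physical variables. The second holds for every nonzero radially nonincreasing spectrum. Put
\[\gamma_3=4/3,\qquad \gamma_d=3/2\quad(d\ge4).\]

\begin{thm}\label{thm1}
Let $d\ge3$. For almost every $\beta\in[1,2]^d$ the following holds. Assume \emph{(H)}, let $\alpha=L^{-\gamma}$ with $1<\gamma\le\gamma_d$, and let $\delta>0$. Then \eqref{approx} holds for all $L^\delta\le t\le L^{-\delta}\Tk$.
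\end{thm}

It suffices to treat $\delta<2\gamma-2$. Then Theorem \ref{thm1} follows from the next statement, applied with $T=L^{2\gamma-\delta}$ and with $\delta/2$ in place of $\delta$.

\begin{thm}\label{thm2}
Let $d$, $\beta$ and $\nin$ be as in Theorem \ref{thm1}, let $0<\delta<1$, and suppose that
\begin{equation}\label{range}
L^2\le T\le L^{d-\delta},\qquad \alpha\le L^{-\delta}\min\big(T^{-1/2},\,L^{\gamma_d}T^{-1}\big).
\end{equation}
Then \eqref{nls} has a smooth solution on $[0,T]$ with probability $1-O_A(L^{-A})$ for every $A$, and \eqref{approx} holds for $L^\delta\le t\le T$.
\end{thm}

Thus the time $L/\alpha$ in Theorem A is replaced by $\min(\Tk,L^{\gamma_d}/\alpha)$.

\begin{rem}
The result falls short of the conjectured range $\gamma<d/2$. The scaling laws $\gamma_d<\gamma<d/2$ are not settled here, the loss $L^{-\delta}$ remains, and only Gaussian data are treated. Hypothesis (H) is used only in Lemma \ref{iso}, but it is used there in an essential way. We make no claim for anisotropic spectra.
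\end{rem}

\subsection{Ideas of the proof}

\subsubsection{Interactions along an axis}
If $r$ lies on a coordinate axis, then $|k|_\beta^2-|k-r|_\beta^2$ depends on only one coordinate of $k$. Because of this degeneracy, each link in a chain of interactions with momentum transfer $r$ costs a factor $\alpha T/L$. This is the source of the restriction in Theorem A.

We regard these interactions as the action of a potential, and invert the linear response of the spectrum to that potential exactly. The same device is used for the Hartree equation in \cite{LS,CS}, and corresponds to the summation of bubble diagrams in physics \cite{RF}. Here the response must be computed around the \emph{evolving} kinetic spectrum.

\subsubsection{Blocks and isotropy}
Cutting the potential lines splits a diagram into blocks. A block attached to four or more lines is controlled by counting. A block attached to two or three lines needs an extra gain, which an improved count provides unless the block is regular.

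The dangerous regular blocks add up to the solution of a linear matrix equation, driven by the differences $n(k-r)-n(k)$. Isotropy bounds these by the corresponding differences of the one-dimensional marginals of $n$. Those are the frequencies at which the potential oscillates, so integration in time gives the gain. Our graphs and regular blocks are variants of the molecules and regular couples of \cite{DH2}; see also \cite{LuS}. The counting algorithm descends from \cite{DH1}.

\subsubsection{The remainder}
As in \cite{DH3}, a polynomial bound on the inverse of the linearized equation is enough. At low frequency we obtain one by differentiating the approximate solution with respect to a small impulse. At high frequency we use a modified energy.

\subsection{Organization of the paper}
Section \ref{s2} sets up the expansion and deduces long-time existence from bounds on its terms. Section \ref{s3} proves those bounds, and Section \ref{s4} proves Theorem \ref{thm2}. Section \ref{s5} contains the number theory.

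\subsection{Notations}
We write $e(x)=e^{2\pi ix}$, $\langle p,q\rangle=\sum\beta_ip_iq_i$ and $\langle x\rangle=1+|x|$. Put $c=\delta^2/2$, and fix $N$ large in terms of $d$ and $\delta$.

The notation $X\lesssim Y$ means that $X\le C_\epsilon L^\epsilon Y$ for every $\epsilon>0$. Constants may depend on $d,\beta,\delta,N,\nin$, except that $C$ in a power $L^C$ depends only on $d$. A quantity is \emph{negligible} if it is $O_A(L^{-A})$ for all $A$. A \emph{superposition of mass $m$} is an integral against a complex measure of total variation at most $m$.

We use Gaussian hypercontractivity freely: all moments of a polynomial of bounded degree in Gaussians are controlled by its second moment.

\section{Tree expansions and long-time existence}\label{s2}

\subsection{First reductions}
Assume \eqref{range} and put
\begin{gather*}
\Theta=T/L^2,\qquad \mu=\alpha TL^{-d},\qquad \rho=\alpha T^{1/2},\qquad \Lambda=\min(\Theta^{1/2},L^{\gamma_d-1}),\\
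Q=L^{d-1}/\Lambda,\qquad \sigma=\mu Q,\qquad y=\Lambda L^{1-d/2}.
\end{gather*}
Then
\begin{equation}\label{par}
\rho\le\sigma\le L^{-\delta},\qquad 1\le\Lambda^2\le\min(\Theta,L),\qquad \Lambda y^2\le1,\qquad \sigma^2y^2=\mu^2L^d\le L^{-\delta}\rho^2 .
\end{equation}
For $k\in\Z^d$ and $t\in[0,1]$ let $a_k(t)=e(-\Theta|k|_\beta^2t)\,\widehat u(Tt,k/L)$, and relabel the $g_k$ accordingly. Then
\[\partial_ta_k=i\mu\sum_{p,q}e(-2\Theta t\langle p,q\rangle)\,a_{k+p}\overline{a_{k+p+q}}\,a_{k+q}.\]

Let $\A\subset\Z^d$ be the union of the coordinate axes. For $r\in\A\setminus\{0\}$, let $\pi_rk$ be the coordinate of $k$ along the axis of $r$. Define
\[D_{r,j}(a,a')=\sum_{\pi_rk=j}a_k\overline{a'_{k-r}},\qquad E_{r,j}=\Theta\big(|k|_\beta^2-|k-r|_\beta^2\big)\quad\text{for }\pi_rk=j.\]
Write $1=\mathbf 1_{p\in\A}+\mathbf 1_{q\in\A}+\mathfrak c(p,q)$, so that
\[\mathfrak c(p,q)=\mathbf 1_{p\notin\A}\mathbf 1_{q\notin\A}-\mathbf 1_{p\in\A}\mathbf 1_{q\in\A}.\]
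We remove the term $2i\mu\|a\|_{\ell^2}^2a$ by a phase rotation, which does not change $|a_k|$. The equation becomes
\begin{equation}\label{eq}
\partial_ta=\mathcal N(a):=\mathcal V(Y)a+\mathcal W(a,a,a),\qquad Y_r=\sum_je(E_{r,j}t)D_{r,j}(a,a),
\end{equation}
where
\begin{align*}
(\mathcal V(Y)a)_k&=2i\mu\sum_{r\in\A\setminus\{0\}}e(-E_{r,\pi_rk}t)\,Y_r\,a_{k-r},\\
\mathcal W(a,a',a'')_k&=i\mu\sum_{p,q}\mathfrak c(p,q)\,e(-2\Theta t\langle p,q\rangle)\,a_{k+p}\overline{a'_{k+p+q}}\,a''_{k+q}.
\end{align*}

For a Schwartz function $\Phi$ on $\R^{2d}$ put $\mathscr K(s)[\Phi]=\int e(-2s\langle x,x'\rangle)\Phi(x,x')\,dxdx'$. Plancherel's formula gives
\begin{equation}\label{disp}
|\mathscr K(s)[\Phi]|\le C\langle s\rangle^{-d}\big(\|\Phi\|_{L^1}+\|\widehat\Phi\|_{L^1}\big).
\end{equation}
With $(\xi_1,\xi_2,\xi_3)=(\xi+x,\xi+x+x',\xi+x')$, we have $\mathcal K(n)=\mathcal G(n)+2\operatorname{Re}\Gamma(n)\,n$, where
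\begin{align*}
\mathcal G(n)(\xi)&=\int_\R\mathscr K(s)[n(\xi_1)n(\xi_2)n(\xi_3)]\,ds,\\
\Gamma(n)(\xi)&=\int_0^\infty\mathscr K(s)[n(\xi_1)n(\xi_3)-n(\xi_2)n(\xi_3)-n(\xi_1)n(\xi_2)]\,ds.
\end{align*}
By \eqref{disp}, these trilinear expressions are continuous from Schwartz functions to, respectively, Schwartz functions and functions with all derivatives bounded. Hence the formal solution $\sum_m\tau^mn_m$ of $\partial_\tau n=\mathcal K(n)$, with $n_0=\nin$, has Schwartz coefficients. They are isotropic. Let $n^N=\sum_{m\le N}\tau^mn_m$.

\subsection{The tree expansion}
Choose $L\le M\lesssim L$ such that $n_0,\dots,n_N$, multiplied by any polynomial, are negligible on $|\xi|\ge M/L$. Put $M_1=C_d(2N+1)M$ with $C_d$ large, and $M_2=10NM_1$. All frequencies occurring in the iterates below are at most $M_2/2$. Accordingly we take $|r|\le M_2/2$, and let $j$ range over $|j|,|j-\pi_rr|\le M_2$.

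For $m\le N$ define
\begin{align*}
\omega^{(m)}_{r,j}(t)&=2\mu(2\rho^2t)^m\sum_{\pi_rk=j}\Big[n_m\Big(\frac{k-r}L\Big)-n_m\Big(\frac kL\Big)\Big],\\
\mathcal B^{(m)}_{r,j}Y(t)&=i\int_0^t\omega^{(m)}_{r,j}(s)\,e(-E_{r,j}s)\,Y(s)\,ds.
\end{align*}
Let $\omega_{r,j}$ and $\mathcal B_{r,j}$ be the sums over $m\le N$. Since $\mu L^{d-1}=\sigma\Lambda$,
\begin{equation}\label{om}
|\omega^{(m)}_{r,j}|+|\partial_t\omega^{(m)}_{r,j}|\lesssim\sigma\rho^{2m}\Lambda\frac{|r|}L,\qquad |E_{r,j}-E_{r,l}|\ge2\Theta|r||j-l|.
\end{equation}
For a vector $f=(f_j)$ of functions of bounded variation, let $\mathcal Y_r[f]$ be the solution $Y$ of the Volterra equation
\begin{equation}\label{volt}
Y=\sum_je(E_{r,j}t)\big(f_j+\mathcal B_{r,j}Y\big).
\end{equation}

The zeroth iterate includes a small auxiliary impulse:
\[a^{(0)}_k(t)=\mathbf 1_{|k|\le M}\sqrt{\nin(k/L)}\,g_k+\varkappa\,\mathbf 1_{t\ge s_0}\mathbf 1_{k=k_0}\,g'.\]
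Here $g'$ is a further independent Gaussian, $0\le\varkappa\le L^{-1}$, $0<s_0<1$ and $|k_0|\le M_1$. Up to order $\nu=N$, define recursively
\begin{align}
Y_r^{(\nu)}&=\mathcal Y_r\Big[\sum_{\nu_1+\nu_2=\nu}D_{r,j}(a^{(\nu_1)},a^{(\nu_2)})-\sum_{2m<\nu}\mathcal B^{(m)}_{r,j}Y_r^{(\nu-1-2m)}\Big],\label{recY}\\
a^{(\nu+1)}&=\int_0^t\Big[\sum_{\nu_1+\nu_2=\nu}\mathcal V(Y^{(\nu_1)})a^{(\nu_2)}+\sum_{\nu_1+\nu_2+\nu_3=\nu}\mathcal W(a^{(\nu_1)},a^{(\nu_2)},a^{(\nu_3)})\Big].\label{reca}
\end{align}
We call the terms of the second sum in \eqref{recY} \emph{counterterms}. The iterates $a^{(\nu)}$ and $Y^{(\nu)}$ are polynomials in the Gaussians, of degree at most $2\nu+1$ and $2\nu+2$. The substitution $(r,j)\mapsto(-r,j-\pi_rr)$ reverses the signs of $E$ and $\omega^{(m)}$. By induction, $\overline{Y^{(\nu)}_r}=Y^{(\nu)}_{-r}$.

\subsection{Statement of main estimates}
An \emph{atom} is a function on $[0,1]$ of one of two kinds:
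\begin{itemize}
\item $\mathbf 1_J(t)e(\zeta t)\phi(t)$, where $J$ is an interval, $\zeta\in\R$, $|\phi|\le1$ and $|\phi'|\le\Lambda$;
\item any measurable function bounded by $L^{-1}$.
\end{itemize}
Let $\|\psi\|_*$ be the infimal mass needed to write $\psi$ as a superposition of atoms. This norm dominates $\|\psi\|_\infty$. Multiplication by characters, by indicators of intervals and by fixed polynomials is bounded on it.

Put $b=\sum_{\nu\le N}a^{(\nu)}$.

\begin{prop}[Long-time existence]\label{exist}
Let $\varkappa=0$. Outside an event of negligible probability, \eqref{eq} with the data of \eqref{nls} has a smooth solution on $[0,1]$, and $\sup_t\|a-b\|_{\ell^2}\le L^{-10d}$.
\end{prop}

\begin{prop}[Bounds for the iterates]\label{iter}
For $\nu\le N$, uniformly in $t,k,r,\chi,\varkappa,s_0,k_0$,
\[\E|a_k^{(\nu)}(t)|^2\lesssim L^{-2c\nu},\qquad \E\Big|\int_0^1\chi Y_r^{(\nu)}dt\Big|^2\lesssim L^{d-2c\nu}\|\chi\|_*^2 .\]
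\end{prop}

\begin{proof}[Proof of Proposition \ref{exist} assuming Proposition \ref{iter}]
\emph{Step 1: The residual.} By \eqref{om}, $\mathcal B^{(m)}_{r,j}Y(t)=\int\chi Y$ with $\|\chi\|_*\lesssim\Lambda\rho^{2m}$. Hence \eqref{volt} and \eqref{recY} bound $Y^{(\nu)}_r(t)$ by $L^{C-c\nu}$ in every moment norm.

Now sum \eqref{volt} over $\nu\le N$. The counterterms cancel every $\mathcal B^{(m)}Y^{(\nu)}$ with $\nu+1+2m\le N$. So $\sum_\nu Y_r^{(\nu)}$ differs from $\sum_je(E_{r,j}t)D_{r,j}(b,b)$ only by terms of order above $N$. Together with \eqref{reca}, this shows that $R=\partial_tb-\mathcal N(b)$ satisfies
\[\big(\E\|R(t)\|_{\ell^2}^2\big)^{1/2}\lesssim L^{C-cN}\qquad(t\ne s_0).\]

\emph{Step 2: Low frequencies.} Both $b$ and $R$ are polynomials of bounded degree in $\varkappa\in[0,L^{-1}]$. Their $\varkappa$-derivatives at $0$ therefore obey the same bounds, with one more factor $L$. These derivatives are real-linear in the impulse, and $\operatorname{Re}g'$, $\operatorname{Im}g'$ are independent.

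From now on $\varkappa=0$, and $\mathcal L=\mathcal N'(b)$. Letting $k_0$ and $s=s_0$ vary, we obtain real-linear maps $S(t,s)$, $t\ge s$, defined on sequences supported in $|k|\le M_1$, with $S(s,s)=\mathrm{Id}$. Outside an event of negligible probability,
\begin{equation}\label{par2}
\|S\|_{L^2_{t,s}}\le L^C,\qquad\|(\partial_t-\mathcal L)S\|_{L^2_{t,s}}+\|R\|_{L^2_t\ell^2}\le L^{C-cN},
\end{equation}
where operators are measured in the $\ell^2\to\ell^2$ norm.

Let $U=L^{-d/2}\sum b_ke(k\cdot x+\Theta|k|_\beta^2t)$, a function on the unit torus. Momentum conservation gives $\E b_k\overline{b_{k'}}=0$ for $k\neq k'$, so $\E|U(t,x)|^2\lesssim1$. The derivatives of $U$ are polynomially bounded when $|g_k|\le L$ for all $|k|\le M$. By a union bound over a net, we may thus also assume $\|U\|_{L^\infty_{t,x}}\le L^{\delta/4}$.

\emph{Step 3: High frequencies.} Let $\Pi$ be the projection to $|k|>M_1$. Consider $\partial_th=\Pi(\mathcal Lh+F)$ with $h(0)=0$. In physical variables, with $\mathcal D$ the multiplier $2\pi\Theta|k|_\beta^2$, this reads
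\[\partial_th=i\mathcal Dh+i\alpha T\,\Pi\big(2(|U|^2-\|U\|_2^2)h+U^2\overline h\big)+\Pi F.\]
Define
\[B=\int_0^\infty\!\!\int(e^{z\mathcal D}U)^2\,\overline{(e^{-z\mathcal D}h)^2}\,dx\,dz .\]
For $U'$ with frequencies at most $3(2N+1)M$, Bernstein's inequality gives $\|e^{z\mathcal D}U'\|_\infty\le e^{z\Theta M_1^2}\|U'\|_\infty$ if $C_d$ is large. Also $\|e^{-z\mathcal D}h\|_2\le e^{-2\pi z\Theta M_1^2}\|h\|_2$. So the quadrilinear form defining $B$ has norm $O(T^{-1})$ on $L^\infty\times L^\infty\times L^2\times L^2$ for such inputs.

The linear flow contributes $-i\int U^2\overline h^2$ to $\partial_tB$. Consequently $\mathcal H=\|h\|_2^2+2\alpha T\operatorname{Re}B$ is comparable to $\|h\|_2^2$, and
\[|\partial_t\mathcal H|\le C\big(\alpha^2T\|U\|_\infty^4+L^C\|R\|_{\ell^2}\big)\mathcal H+C\|F\|_2\mathcal H^{1/2}.\]
Since $\alpha^2T\|U\|_\infty^4\le1$, we get $\sup_t\|h\|_2\le C\|F\|_{L^2_{t,x}}$.

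\emph{Step 4: Conclusion.} Given $F$, take $h$ from Step 3 and put
\[w=h+\int_0^tS(t,s)(1-\Pi)(F+\mathcal Lh)(s)\,ds.\]
By \eqref{par2}, in $L^2_t\ell^2$ we have $\|w\|\le L^C\|F\|$ and $\|(\partial_t-\mathcal L)w-F\|\le\frac12\|F\|$. A Neumann series shows that $(\partial_t-\mathcal L)^{-1}$, with zero initial data, has norm at most $L^C$ on $L_t^2\ell^2$. Using the equation and commuting it with $d$ spatial derivatives, we get a bound $L^C$ from $L^2_tH^d$ to $L^\infty_tH^d$.

Outside an event of negligible probability, $a(0)-b(0)$ is negligible in $H^d$. The space $H^d$ is an algebra, and $C$ does not depend on $N$. So for $N$ large, the contraction principle solves the equation for $a-b$ in a ball of radius $L^{-cN/2}$. Smoothness follows from persistence of regularity.
\end{proof}

\section{Proof of main estimates}\label{s3}

\subsection{Basic counting estimates}
The next two lemmas hold for almost every $\beta$. They are proved in Section \ref{s5}.

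\begin{lem}\label{count}
Let $L\le X\lesssim L$ and $\eta=\Lambda^{-2}$. Unless stated otherwise, vectors have integer coordinates bounded by $X$. The following bounds are uniform in the position of the intervals.
\begin{itemize}
\item[(a)] If $|I|\le\Theta^{-1}$, then in any $m\ge2$ of the coordinates,
\[\#\{(p,q):\langle p,q\rangle\in I\}\lesssim L^{2m-2}\Theta^{-1}+L^m.\]
\item[(b)] If $|I|\ge\eta$, then $\#\{p:|p|_\beta^2\in I\}\lesssim L^{d-1}|I|$.
\item[(c)] If $x\notin\A$, and the $I_l$ are disjoint intervals of length at most $\eta$ inside a unit interval, then $\sum_l\#\{p:\langle p,x\rangle\in I_l\}^2\lesssim Q^2$.
\item[(d)] Let $P(x)=\#\{p\in[-2X,2X]^d:|\langle p,x\rangle|\le\eta\}$. There is a set $\mathcal E$ such that $P(x)\lesssim L^{d-2}$ for $x\notin\A\cup\mathcal E$, and $\sum_{x\in\mathcal E}P(x)^2\lesssim Q^3/L$.
\end{itemize}
\end{lem}

\begin{lem}\label{kernel}
Put $\mathscr S(\tau)[\Phi]=\mu^2\sum_{p,q}\mathfrak c(p,q)^2e(-2\Theta\tau\langle p,q\rangle)\Phi(p/L,q/L)$. For every $\epsilon>0$ there is a Schwartz norm whose dual norm satisfies
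\[\int_{-1}^1\big\|\mathscr S(\tau)-\rho^2T\mathscr K(T\tau)\big\|\,d\tau\le C_\epsilon L^\epsilon\sigma^2y^2.\]
\end{lem}

We apply Lemma \ref{kernel} only to functions all of whose Schwartz norms are $\lesssim1$. The dependence of the norm on $\epsilon$ is therefore harmless.

\subsection{Bounds for the linear response}
Fix $r$ and drop it from the notation. Given a bounded function $\chi$, define its \emph{test vector} $\psi=(\psi_j)$ by
\begin{equation}\label{adj}
-\psi_j'=e(E_jt)\Big(\chi+i\sum_l\omega_le(-E_lt)\psi_l\Big),\qquad\psi_j(1)=0.
\end{equation}
Multiplying by $f_j+\mathcal B_jY$, summing in $j$ and integrating by parts gives
\begin{equation}\label{dual}
\int_0^1\chi\,\mathcal Y[f]\,dt=\sum_j\int_{[0,1]}\psi_j\,df_j,
\end{equation}
where $df_j$ includes the mass $f_j(0)$ at $0$. Define the seminorm
\[[\chi]=\sum_j\|\psi_j\|_*+\Lambda^{-1}\sup_j\|\psi_j'\|_\infty.\]

\begin{lem}\label{resp}
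For every interval $I\subset[0,1]$ and every $l$,
\[[\mathbf 1_I\chi]\lesssim(|I|+\Lambda^{-1})\|\chi\|_*,\qquad[\mathbf 1_I\,\omega_l\,e(-E_lt)]\lesssim1.\]
\end{lem}

\begin{proof}
Let $U_j(t,s)=\exp(i\int_s^t\omega_j)$, which has modulus one. Then $\psi=\psi^0+\psi^1$, where
\[\psi_j^0(s)=\int_s^1U_j(t,s)e(E_jt)\chi\,dt,\qquad\psi^1_j(s)=i\sum_{l\ne j}\int_s^1U_j(t,s)\,\omega_l\psi_l\,e((E_j-E_l)t)\,dt.\]
By \eqref{om} and $\Lambda^2\le\Theta$,
\begin{equation}\label{nonres}
\frac{|\omega_l|+|\partial_t(U_j\omega_l)|}{|E_j-E_l|}\lesssim\frac1{L|j-l|}.
\end{equation}
In $\psi^1_j$, integrate the exponential by parts. When the derivative falls on $\psi_l$, use the identity $\psi_l'e((E_j-E_l)t)=\psi_j'$ from \eqref{adj}, and integrate by parts again. This gives
\[\|\psi^1_j\|_\infty\lesssim\sum_{l\neq j}\frac{\|\psi_l\|_\infty+\|\psi_j\|_\infty}{L|j-l|}.\]
Hence $L\sum_j\|\psi_j^1\|_\infty\lesssim\sum_j\|\psi_j^0\|_\infty$. Using atoms of the second kind for $\psi^1$, and \eqref{adj} for the derivative, we obtain
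\[[\chi]\lesssim\sum_j\|\psi_j^0\|_*+\Lambda^{-1}\|\chi\|_\infty.\]

If $\chi$ is supported in $I$, the size and Lipschitz constant of $\psi_j^0$ give
\begin{equation}\label{triv}
\|\psi_j^0\|_*\lesssim(|I|+\Lambda^{-1})\|\chi\|_\infty.
\end{equation}
There are $\lesssim L$ indices $j$, so the first claim holds for atoms of the second kind.

Next let $\chi=\mathbf 1_Ie(\zeta t)$, and let $j_0$ minimize $|E_j+\zeta|$. For $j=j_0$ use \eqref{triv}. For $j\ne j_0$ integrate by parts once. The boundary terms are atoms of the first kind with coefficients $\lesssim(\Theta|j-j_0|)^{-1}$, and the remaining integral is $\lesssim|I|/(L|j-j_0|)$. So the first claim holds for characters.

For a general atom of the first kind, cut $I$ into at most $1+\Lambda|I|$ intervals of length at most $\Lambda^{-1}$. On each of them, $\phi$ is a superposition of mass $2$ of indicators of subintervals. This proves the first claim.

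For the second claim we may take $I=[0,t_0]$. Then $\psi_l^0(s)=-i(U_l(t_0,s)-1)\mathbf 1_{s<t_0}$, so $\|\psi^0_l\|_*\lesssim1$. For $j\ne l$, \eqref{nonres} gives $\|\psi_j^0\|_\infty\lesssim(L|j-l|)^{-1}$. Finally $\|\chi\|_\infty\lesssim\Lambda$.
\end{proof}

\begin{lem}\label{iso}
Let $m\le N$, $j=\pi_rk$, and $h(t)=2\mu(2\rho^2t)^m\big[n_m(\frac{k-r}L)-n_m(\frac kL)\big]$. Under \emph{(H)},
\begin{equation}\label{iso1}
L^{d-1}|h(t)|\lesssim1+|\omega_j(t)|\qquad(0\le t\le1).
\end{equation}
Consequently, for every interval $I$ and every fixed polynomial $\wp$,
\begin{equation}\label{iso2}
[\mathbf 1_I\,\wp\,h\,e(-E_jt)]\lesssim L^{1-d}.
\end{equation}
\end{lem}

\begin{proof}
We first replace $n^N$ by a nonnegative function. For $0\le\tau\le1$ let $Z(\tau)=\exp\int_0^\tau2\operatorname{Re}\Gamma(n^N)$, which is comparable to $1$. Put $\widetilde n_0=0$ and
\[\widetilde n_{l+1}(\tau)=Z(\tau)\Big(\nin+\int_0^\tau Z^{-1}\mathcal G(\widetilde n_l)\Big).\]
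By induction, $\widetilde n_l-n^N=O(\tau^l)$ in the Schwartz topology for $l\le N$. Write $\widetilde n_N=\varphi(\tau,|\xi|_\beta^2)$. By Whitney's theorem that a smooth even function is a smooth function of the square \cite{W}, $\varphi(\tau,\cdot)$ is Schwartz on $[0,\infty)$, uniformly in $\tau$. Since $\mathcal G$ preserves positivity, $0\le\varphi(\tau',z)\le C\varphi(\tau,z)$ for $\tau'\le\tau$.

Polar coordinates in two of the variables give
\[H(\tau,z):=-\partial_z\int_{\R^{d-1}}\varphi(\tau,z+|x|^2)\,dx=\pi\int_{\R^{d-3}}\varphi(\tau,z+|x|^2)\,dx\ge0.\]
We claim that for every $\epsilon>0$,
\begin{equation}\label{iso3}
\sup_{z'\ge z}\varphi(\tau,z')\le C_\epsilon H(\tau,z)^{1-\epsilon}.
\end{equation}
For $d\ge4$, this is the Gagliardo--Nirenberg inequality for $x\mapsto\varphi(\tau,z+|x|^2)$ on $\R^{d-3}$, whose derivatives are bounded uniformly in $z$.

For $d=3$ we have $H=\pi\varphi$. The identity $\mathcal G(n)(R\xi)=R^{2d-2}\mathcal G(n(R\,\cdot))(\xi)$ and (H) give, by induction, $\widetilde n_l(\tau,R\xi)\le C_l\widetilde n_l(\tau,\xi)$ for $1\le R\le2$. Also $\varphi$ is bounded below near $z=0$. Iterating, $\varphi(\tau,z')\le C'\langle z'\rangle^{C'}\varphi(\tau,z)$ for $z'\ge z$. Interpolation with the rapid decay of $\varphi$ gives \eqref{iso3}.

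By \eqref{iso3} and the Landau--Kolmogorov inequality on $[z,\infty)$,
\[|\partial_z\varphi(\tau',z')|\le C_\epsilon H(\tau,z)^{1-2\epsilon}\qquad(\tau'\le\tau,\ z'\ge z).\]
As $\epsilon$ is arbitrary, the left side is $\lesssim H(\tau,z)+L^{-2}$.

Take $\tau=2\rho^2t$, so that $\tau^N\le L^{-2}$. Let $r$ lie on the $i$-th axis, and let $J$ be the interval with endpoints $\beta_i(k_i/L)^2$ and $\beta_i((k_i-r_i)/L)^2$. Integrating over $J$, we get for all $\tau'\le\tau$
\[\Big|n^N\Big(\tau',\frac{k-r}L\Big)-n^N\Big(\tau',\frac kL\Big)\Big|\lesssim\int_JH(\tau,z)\,dz+L^{-2}\lesssim\frac{|\omega_j(t)|}{\mu L^{d-1}}+L^{-2}.\]
The last step is Poisson summation in the definition of $\omega_j$. The difference on the left is a polynomial of degree at most $N$ in $\tau'\in[0,\tau]$, so each of its monomials obeys the same bound. Since $\mu L^{d-1}\le L$, this proves \eqref{iso1}.

The function $L^{d-1}\wp h/(\omega_j+i)$ is rational of bounded degree, and it is $\lesssim1$ on $[0,1]$. It therefore has variation $\lesssim1$, and is a superposition of mass $\lesssim1$ of indicators of intervals. Now \eqref{iso2} follows from Lemma \ref{resp}.
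\end{proof}

\subsection{Counting on graphs}
A \emph{vertex} has two incoming and two outgoing legs. The legs of one direction carry vectors $k$ and $k+p+q$, and those of the other carry $k+p$ and $k+q$. Its \emph{weight} is
\[w(p,q)=|\mathfrak c(p,q)|\,\big|\widehat\psi(\zeta\pm2\Theta\langle p,q\rangle)\big|,\qquad\widehat\psi(\zeta)=\int_0^1\psi(t)e(-\zeta t)\,dt,\]
for some $\zeta\in\R$ and some $\psi$ with $\|\psi\|_*\le1$. The vertex is \emph{ordinary} if $\psi=1$. All vectors in this subsection are $\lesssim L$.

\begin{lem}\label{vertex}
\begin{itemize}
\item[(i)] At an ordinary vertex, $\sum_{p,q}w\lesssim L^{2d}/T\le Q^2$.
\item[(ii)] For bounded integers $(m_1,m_2)\ne0$, the sum of $w$ over $m_1p+m_2q=x$ is $\lesssim Q$. It is $\lesssim Q/\Lambda$ if the vertex is ordinary and $m_1m_2\ne0$.
\item[(iii)] The sum over $q=x$, or over $p=x$, is $\lesssim L$ if $x\in\A$. It is $\lesssim P(x)$ if the vertex is ordinary.
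\end{itemize}
\end{lem}

\begin{proof}
Let $w_l$ be the supremum of $|\widehat\psi(\zeta\pm\cdot)|$ on $[l,l+1]$. Only $|l|\lesssim\Theta L^2$ matter. Group these $l$ into $\lesssim L^2$ \emph{windows} of $\lceil\Theta\rceil$ consecutive integers. We claim that
\begin{equation}\label{win}
\sum_{\text{windows}}\|w_l\|_{\ell^2(\text{window})}\lesssim1.
\end{equation}
Sobolev's inequality and Plancherel's formula give $\sum w_l^2\le C\|\psi\|_2^2$. For an atom of the second kind, \eqref{win} follows by Cauchy--Schwarz. For an atom of the first kind we also have $w_l\le C\Lambda/\langle l-l_0\rangle$ for some $l_0$. So the $n$-th window from $l_0$, for $n\ge2$, contributes $O(\Lambda\Theta^{-1/2}/n)$. This proves \eqref{win}.

At an ordinary vertex, $\sum_lw_l\lesssim1$. This and Lemma \ref{count}(a) give (i). It also gives the second part of (iii), on subtracting two solutions at the same level $l$. The first part of (iii) follows from the definition of $\mathfrak c$.

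For (ii) with $m_1m_2\ne0$, note that $4m_1m_2\langle p,q\rangle=|x|_\beta^2-|m_1p-m_2q|_\beta^2$. By Lemma \ref{count}(b), each level contains $\lesssim L^{d-1}\eta=Q/\Lambda$ points, and each window contains $\lesssim L^{d-1}$. This proves the second claim, and shows that the counts have $\ell^2$ norm $\lesssim Q$ on each window. When $m_1m_2=0$, the same $\ell^2$ bound follows from Lemma \ref{count}(c), unless the first part of (iii) applies. Now use \eqref{win}.
\end{proof}

A \emph{graph} is a connected directed multigraph of $V\ge0$ such vertices, all but at most one of them ordinary. One incoming and one outgoing leg are external, and the other legs are joined into edges. The edges, including the external ones, may carry finitely many given vectors, called \emph{shifts}.

A \emph{decoration} assigns vectors to the legs as above. Its values on the external legs are prescribed, and the two ends of an edge differ by the sum of its shifts. Let $\Sigma$ be the sum over decorations of the product of the weights.

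To \emph{contract} a triple edge is to delete its two vertices and join the two adjacent edges. A graph is \emph{regular} if it can be reduced to $V=0$ by contracting triple edges that carry no shifts.

\begin{prop}\label{graph}
\begin{itemize}
\item[(i)] $\Sigma\lesssim Q^V$.
\item[(ii)] Suppose there are at most two shifts, they lie on one axis, and no nonempty subfamily of them sums to zero. If the graph is not regular, then $\Sigma\lesssim Q^V/\Lambda$.
\item[(iii)] If there are no shifts and $V\ge1$, then $\Sigma\lesssim Q^{V-2}L^{2d}/T+LQ^{V-1}$. The first term can be omitted for nonregular graphs with $V\le2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We determine the edges successively and delete those already determined. Every component of what remains has a vertex of degree at most three. A bridge is determined by momentum conservation, and we delete it at once. If there is no bridge, we perform one of two steps.
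\begin{itemize}
\item \emph{2-step.} If some vertex has degree two, sum over its remaining legs. This costs $\lesssim Q$ by Lemma \ref{vertex}(ii), and lowers the cycle rank by one.
\item \emph{3-step.} Otherwise there are at least two vertices of degree three, by parity. Sum over the legs of an ordinary one. This costs $\lesssim Q^2$. The rest of its component stays connected because there was no bridge, so the cycle rank drops by two.
\end{itemize}
Unused weights are at most $1$, and the initial cycle rank is $V$. This proves (i).

(iii) After the initial bridges are deleted, each component has one incoming and one outgoing determined leg, and they carry the same vector. So if the first step is a 2-step, then $p=0$ or $q=0$ there, and it costs $\lesssim L$. If it is a 3-step, it costs $\lesssim L^{2d}/T$. For $V\le2$, a 3-step requires a triple edge.

(ii) We use induction on $V$. If there is a triple edge without shifts, sum over it using Lemma \ref{vertex}(i), contract it, and apply the induction hypothesis.

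Suppose next that some triple edge carries shifts, say along the first axis. One of its three edges has nonzero total shift, and another has no shift. Let $(p,q)$ be the variables at an ordinary endpoint. Up to signs and order, those at the other endpoint are $(p+z,q+z')$, where $z,z'$ lie on the first axis and are not both zero. Thus the two inner products differ by $\beta_1\ell$, where $\ell=z_1q_1+z_1'p_1+z_1z_1'$.

For fixed $\ell$ there are $\lesssim L$ choices of $(p_1,q_1)$. Fix also the integer part of $2\Theta\langle p,q\rangle$. By Lemma \ref{count}(a), the number of $(p,q)$ is then
\[\lesssim L\big(L^{2d-4}\Theta^{-1}+L^{d-1}\big)\le Q^2(L^{-1}+y^2)\lesssim Q^2/\Lambda.\]
The weight of the other endpoint is summable in $\ell$ by \eqref{win}. The ordinary weight is summable in the integer part. Contracting the triple edge and using (i) finishes this case.

Finally, suppose there is no triple edge, and run the algorithm from (i). Its last step is not a 3-step, because a bridgeless connected graph of cycle rank two and minimum degree three is a triple edge. So the last step is a 2-step on a single cycle.

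If this cycle is a loop, then $p$ or $q$ is a fixed vector in $\A$, and the step costs $\lesssim L\le Q/\Lambda$. Otherwise perform the step at an ordinary vertex. If its two determined legs have the same direction, the step costs $\lesssim Q/\Lambda$ by Lemma \ref{vertex}(ii).

In the remaining case, let $x$ be the difference of these two legs. It is an affine function, with bounded integer coefficients, of the vectors chosen in the earlier steps. If it is constant, then $x\in\A$. Indeed, in the coordinates transverse to the axis, giving all legs the same value satisfies every linear constraint. The step then costs $\lesssim L$.

If $x$ is not constant, let $m(x)$ be the weighted sum over the earlier steps with $x$ fixed. Then $\sum_xm(x)\lesssim Q^{V-1}$. Fixing $x$ imposes a nontrivial linear constraint at the last step on which $x$ depends. This lowers the cost of that step from $Q$ to $1$, or from $Q^2$ to $Q$ by Lemma \ref{vertex}(ii). So $m(x)\lesssim Q^{V-2}$. Lemmas \ref{vertex}(iii) and \ref{count}(d) and Cauchy--Schwarz give
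\[\Sigma\lesssim Q^{V-1}L^{d-2}+Q^{V-3/2}(Q^3/L)^{1/2}\lesssim Q^V/\Lambda,\]
since $\Lambda^2\le L$.
\end{proof}

\subsection{Diagrams and blocks}
Iterating \eqref{reca} expands $a^{(\nu)}$ into trees with three kinds of nodes: leaves, cubic vertices coming from $\mathcal W$, and \emph{insertions} coming from $\mathcal V$. Each node has a time, no later than that of its parent. A leaf has time $0$, or $s_0$ for $g'$.

From each insertion hangs a \emph{line}, which stands for a factor $Y_r$; we always write $\overline{Y_r}$ as $Y_{-r}$. By \eqref{recY}, the lower end of a line is one of two things. It is either an \emph{output}, which stands for $D_{r,j}$ and from which two trees hang, or a counterterm, from which another line hangs.

By Wick's theorem, $\E a_k^{(\nu)}\overline{a_k^{(\nu')}}$ is a sum of boundedly many \emph{diagrams}. In a diagram, the two top trees are joined at a root node and all leaves are paired.

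Delete the lines, and call the connected components \emph{blocks}. A counterterm $\mathcal B^{(m)}$ counts as a block of order $1+2m$, with one output and one insertion. The order of any other block is its number of cubic vertices and insertions. The block containing the root node is the \emph{root block}.

Every other block has an output. Among its outputs, choose one with the fewest lines above it, and call it the \emph{entry}. Order the blocks by this number of lines, with the root block first. Then the line ending at the entry of a block begins in an earlier block.

Fix the vectors $r$ of all lines. Their signed sum at each block must vanish. So if there are $n_{\rm l}$ lines and $n_{\rm b}$ nonroot blocks, the number of choices is
\begin{equation}\label{lines}
\lesssim L^{n_{\rm l}-n_{\rm b}}.
\end{equation}
Since $r\neq0$, no block meets exactly one line end. If a block meets two or three line ends, their vectors lie on one axis, and no proper nonempty subfamily has signed sum zero.

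By \eqref{dual}, a block is a multilinear form in the functions $Y$ at its insertions and in test vectors $\psi$ at its outputs. An output with index $j$ contributes the factor $\psi_j(t^*)$, where $t^*$ is the later of the times at the tops of its two trees. The value of the diagram is obtained by contracting these forms: a factor $\int\chi Y$ at the upper end of a line assigns the test vector of $\chi$ to its lower end.

Call a form \emph{elementary} if it is a product of
\begin{itemize}
\item one factor $\int\chi Y$ with $[\chi]\le1$ for each insertion, and
\item one factor $\psi_j(t)$ or $\Lambda^{-1}\psi_j'(t)$ for each output other than the entry.
\end{itemize}
A nonroot block has \emph{size} at most $m$ if, for every test vector $\psi$ at its entry, it is a superposition of elementary forms of mass $m\sum_j\|\psi_j\|_*$. For the root block we omit the last factor.

Expand the blocks one after another in the order chosen above. The test vector at an entry is known by the time its block is reached. At the end, all factors of the second type are at most $1$. Hence, \emph{for fixed line vectors, a diagram is bounded by the product of the sizes of its blocks}.

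We shall need to \emph{decouple} inequalities between times. For $L^{-A}\le|\tau|\le1$, the function $\mathbf 1_{\tau>0}$ agrees with a bounded superposition of characters $e(\zeta\tau)$ of mass $O(A\log L)$. All sums and integrands in a diagram are polynomially bounded. So for large $A$, this replacement changes the diagram by an arbitrarily high negative power of $L$. We ignore such errors.

\begin{prop}\label{block}
Consider a block of order $\nu$ with $\ii$ insertions and $\oo$ outputs.
\begin{itemize}
\item[(1)] The root block has size $\lesssim Q^{-\ii}\Lambda^{\oo}\sigma^\nu$. Any other block has size $\lesssim L^{d-1}Q^{-\ii}\Lambda^{\oo-1}\sigma^\nu$.
\item[(2)] A nonroot block with $\ii+\oo\le3$ has size $\lesssim L^{d-1}Q^{-\ii}\Lambda^{\oo-2}\sigma^{\min(\nu,1)}$. When $\oo=1$, this bound refers to the sum of all blocks of order $\nu$ attached to the given labelled lines, including the counterterm.
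\end{itemize}
\end{prop}

Replacing a block with $\oo=1$ by another with the same $\nu$ and $\ii$ gives another diagram of the same expansion. So, after labelling the lines in all possible ways and dividing by $n_{\rm l}!$, we may perform the sums in (2) independently at all such blocks.

\begin{proof}
We may assume that the entry test vector has a single component $\psi$, with index $j$ and $\|\psi\|_*\le1$. There are $\lesssim L^{d-1}$ choices for the frequency $k$ at the entry. At the root node, $k$ is fixed.

(1) For a counterterm, use \eqref{om} and Lemma \ref{resp}. For any other block, fix $k$ and cut the block at its entry or root node. Orient unconjugated tree edges upwards and conjugated ones downwards, and view the insertions and remaining outputs as shifts. All degrees were even, so the result is connected. It is a graph with $V=\nu-\ii$ vertices.

At each output other than the entry, write $\psi_l(t^*)=-\int_0^1\mathbf 1_{t>t^*}\psi_l'(t)\,dt$. This costs mass $\Lambda$. At the entry, distinguish which of the two top nodes is later. Then decouple all inequalities between times.

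The time integrals now factor. Each cubic vertex gives $\mu$ times a weight, and at most one vertex is not ordinary. Each insertion gives $\mu\int\chi Y$ with $\|\chi\|_*\lesssim1$, hence with $[\chi]\lesssim1$ by Lemma \ref{resp}. Proposition \ref{graph}(i) and the identity $\mu^\nu Q^V=Q^{-\ii}\sigma^\nu$ prove (1).

(2) If the block contains a pair of leaves $g'$, we gain $\varkappa^2\le\Lambda^{-1}$ over (1). If its graph is not regular, we gain $\Lambda^{-1}$ by Proposition \ref{graph}(ii). It remains to treat regular blocks without $g'$, and the counterterms.

\emph{Step 1: Structure of regular blocks.} The contractions match the vertices into \emph{pairs}. The matching is unique, because distinct triple edges are disjoint. The two vertices of the $m$-th pair share the variables $(p_m,q_m)$ and have opposite phases. These variables parametrize the decorations freely. All insertions and outputs lie on one cycle, the \emph{main cycle}, and their frequencies are determined by $k$.

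Remove the cutoff at $M$ from the leaves, at negligible cost. For fixed times, the sum over decorations is then
\[\Big(\bigotimes_m\mathscr S(\pm\tau_m)\Big)[\Phi],\]
up to the factors at insertions and outputs and a unimodular constant. Here $\tau_m$ is the time difference in the $m$-th pair, and $\Phi$ is the product of the factors $\nin$ over the paired leaves. All frequencies are linear combinations of leaf frequencies and shifts, so $\Phi$ has Schwartz norms $\lesssim1$. By \eqref{disp} and Lemma \ref{kernel}, $\int\|\mathscr S(\tau)\|\,d\tau\lesssim\sigma^2$.

\emph{Step 2: The case $\oo\ge2$.} Fix the times of the cubic vertices. If $\ii=0$, the outputs are evaluations of test vectors, and no factor $\Lambda$ is lost.

If $\ii=1$, then $\oo=2$. Cut the range of the insertion time $t$ into $O(\Lambda)$ intervals of length at most $\Lambda^{-1}$, with none of the fixed times in their interiors. On such an interval $[t_1,t_2]$, the second output is either constant or equal to
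\[\psi_l(t_1)+\int_{t_1}^{t_2}\mathbf 1_{t>s}\psi_l'(s)\,ds.\]
This has mass $O(1)$, and Lemma \ref{resp} gives a factor $\lesssim\Lambda^{-1}$ for the insertion. In both cases the size is $\lesssim L^{d-1}Q^{-\ii}\sigma^\nu$, which suffices.

\emph{Step 3: The case $\oo=1$, reduction to instantaneous pairs.} Replace each $\mathscr S(\tau)$ by $\rho^2T\mathscr K(T\tau)$. By Lemma \ref{kernel}, the error gains $y^2\le\Lambda^{-1}$ over (1). Here and below, to bound an error we fix the cubic times, decouple the insertion times, and apply Lemma \ref{resp}.

Describe each pair by the choice of its later vertex, the time $t_m$ of that vertex, and the gap $\tau_m\ge0$. Replace the earlier time $t_m-\tau_m$ by $t_m$ in every inequality, except one that directly compares the two vertices of the pair. Then let $\tau_m$ range over $[0,\infty)$. The argument $t^*$ of $\psi$ does not change.

Make these replacements one at a time. In each error term, either some $t_m$ or an insertion time is confined to an interval of length $O(\max\tau_m)$. Since $d\ge3$, we have $\int_0^\infty T\langle T\tau\rangle^{-d}\tau\,d\tau\le C/T$. By Lemma \ref{resp}, the errors gain $T^{-1}+\Lambda^{-1}$ over (1).

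\emph{Step 4: Summation.} Let $W_{k,k'}(t)$ be the sum of the resulting instantaneous regular diagrams for $a_k\overline{a_{k'}}$, with all times at most $t$ and any number of insertions. We regard $W$ as a formal series graded by order. Let $W_\ii$ be its part with $\ii$ insertions, and let $n=W_0$, a diagonal matrix. The sum of the blocks is the part of order $\nu$ of
\begin{equation}\label{main}
\sum_{\pi_rk=j}\int_0^1\psi(t)\,\partial_t(W_\ii)_{k,k-r}\,dt,
\end{equation}
polarized in the inserted functions when $\ii=2$.

To compute $\partial_tW$, look at the latest insertion or pair. A latest insertion is the top of one of the two trees, and contributes $[\mathcal V,W]$. In a latest pair, one vertex is a top, so the pair lies on the main cycle. There are two possibilities for the other vertex.
\begin{itemize}
\item It is the other top. Then each of the three regular subgraphs joining the two vertices sums to $n(t)$.
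\item It is a child of the first. Then one of the three subgraphs is a bare edge, the other two sum to $n(t)$, and the rest of the main cycle sums to $W(t)$.
\end{itemize}
In each case there are two ways to match the legs. The sign is $-1$ if the two vertices have the same conjugation, and $+1$ otherwise. Therefore
\begin{equation}\label{matrix}
\partial_tW=[\mathcal V,W]+2\rho^2\big(\Gamma(n)W+W\overline{\Gamma(n)}+\mathcal G(n)\big),\qquad W(0)=\nin,
\end{equation}
where a function of $\xi=k/L$ is viewed as a diagonal matrix. In particular $n=\sum_m(2\rho^2t)^mn_m$. For $\ii\ge1$,
\begin{equation}\label{Wi}
\partial_tW_\ii=[\mathcal V,W_{\ii-1}]+2\rho^2\big(\Gamma(n)W_\ii+W_\ii\overline{\Gamma(n)}\big),\qquad W_\ii(0)=0.
\end{equation}
The entries of $[\mathcal V,n]$ of order $1+2m$ are $ih(t)e(-E_jt)Y(t)$, with $h$ as in Lemma \ref{iso}. They are negligible if the index lies outside the range fixed in Section \ref{s2}.

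\emph{Step 5: Cancellation.} Let $\ii=1$. The term $[\mathcal V,n]$ contributes $i\int\psi\,\omega_j^{(m)}e(-E_jt)Y$ to \eqref{main}, up to a negligible error. This cancels the counterterm.

To treat the other terms, solve \eqref{Wi} order by order. Each of them has a factor $\rho^2$, polynomial weights in time, and an inner integral $\int_0^t\wp\,h\,e(-E_js)Y\,ds$. By \eqref{iso2}, their size after summing in $k$ is $\lesssim\rho^2\le\sigma$. This is the required bound.

Let $\ii=2$. In the same way, \eqref{main} is a sum over $k$ of superpositions of mass $\lesssim1$ of the forms
\[\mu\iint_{s<s'}\chi(s')Y'(s')\,\wp(s)h(s)e(-E_ls)Y(s)\,ds\,ds',\qquad\|\chi\|_*\le1.\]
Here $Y$ and $Y'$ are the two inserted functions, and $h$ and $E_l$ belong to the line of $Y$. Cut the range of $s'$ into $O(\Lambda)$ intervals $I$ of length at most $\Lambda^{-1}$. For the part $s\in I$, decouple the inequality $s<s'$.

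The factor containing $Y'$ then costs $\lesssim\Lambda^{-1}$, by Lemma \ref{resp}. The factor containing $Y$ costs $\lesssim L^{1-d}$. For $s<\inf I$ this is \eqref{iso2}, and for $s\in I$ it follows from Lemma \ref{resp} and $\|h\|_*\lesssim\mu\le\Lambda L^{1-d}$. Summing over $I$ and $k$ gives size $\lesssim\mu=L^{d-1}Q^{-2}\Lambda^{-1}\sigma$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iter}]
Distribute the factor \eqref{lines} among the blocks as follows: $Qy$ for each insertion, $L/(Qy)=y/\Lambda$ for each output, and $L^{-1}$ for each nonroot block. By Proposition \ref{block}, the root block then contributes $y^{\ii+\oo}\sigma^\nu$. A nonroot block contributes
\[\Lambda y^{\ii+\oo-2}\sigma^\nu,\qquad\text{and also at most }\sigma^{\min(\nu,1)}\text{ if }\ii+\oo\le3.\]
Since $\Lambda y^2\le1$, every nonroot block contributes
\begin{equation}\label{final}
\lesssim\min\big(\sigma^{\min(\nu,1)},L\sigma^\nu\big)\le L^{-c\nu}.
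\end{equation}
Here we used $\max(\delta,\delta\nu-1)\ge\delta^2\nu/(1+\delta)$. The orders of the blocks add up to the order of the diagram, and the first bound follows.

For the second bound, take as root block the form $\int\chi Y_r\int\overline\chi\,Y_{-r}$. It has size $\lesssim\|\chi\|_*^2$ and receives the factor $(Qy)^2=L^d$.
\end{proof}

\section{Proof of the main theorem}\label{s4}

The existence statement in Theorem \ref{thm2} is Proposition \ref{exist}. Condition \eqref{range} implies $\alpha\le L^{-1-\delta}$, and it is preserved when $T$ is decreased to any $t\ge L^2$. Theorem A gives \eqref{approx} when $t\le L^2$ or $\alpha t\le L^{1-\delta/2}$. So we may assume that $t=T$ and $\alpha T\ge L^{1-\delta/2}$. Then $\rho^2\ge L^{-d}$, and
\begin{equation}\label{muL}
\mu L=\rho^2L^{1-d}/\alpha\le L^{-\delta/2}\rho^2 .
\end{equation}

Take $\varkappa=0$. By Proposition \ref{exist}, and by mass conservation on the exceptional event,
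\[\E|\widehat u(T,k/L)|^2=\E|b_k(1)|^2+O(L^{-9d}).\]
For $|k|>M_2$ we have $b_k=0$, and the main terms of \eqref{approx} are negligible. For the other $k$, expand $\E|b_k(1)|^2$ into diagrams. The diagram of order zero gives $\nin(k/L)$, up to a negligible error.

\emph{Diagrams with lines.} The root block has $\ii\ge1$ and $\ii+\oo\ge2$. By \eqref{final}, a diagram of total order at least two is $\lesssim y^2\sigma^2\le L^{-\delta}\rho^2$.

A diagram of order one has a single line, whose output consists of two leaves. For each $r$ all frequencies are determined, and the time integral equals $\psi_j(0)$ for the test vector of a character. By Lemma \ref{resp}, the diagram is $\lesssim\mu L$.

\emph{Diagrams without lines.} Decouple the times and apply Proposition \ref{graph}(iii), noting that $\mu^2L^{2d}/T=\rho^2$. Diagrams of order at least three are $\lesssim\sigma\rho^2+\mu L$. Nonregular diagrams of order one or two are $\lesssim\mu L$.

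Only the regular diagrams of order two remain. By Lemma \ref{kernel} and \eqref{disp}, they differ from their instantaneous versions by $\lesssim\sigma^2y^2+\rho^2/T$. By the computation leading to \eqref{matrix}, the instantaneous versions add up to
\[2\rho^2\mathcal K(\nin)(k/L)=\frac T{\Tk}\mathcal K(\nin)(k/L).\]
By \eqref{par} and \eqref{muL}, all errors are $\lesssim L^{-\delta/2}\rho^2$. This proves Theorem \ref{thm2}.\qed

\section{Number theoretic results}\label{s5}

We average over $\beta$, as in \cite{BGHS,CG2}. Higher moments of lattice point counts in shells are studied in \cite{GM}.

We use the following principle. Suppose that for each dyadic $X$ we have $O(\log X)$ nonnegative functions of $\beta$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\beta$ each of them is at most $C_\epsilon X^\epsilon$ times its mean. In the applications below, all parameters may be rounded to powers of two.

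\begin{proof}[Proof of Lemma \ref{count}]
(a) Let $X^{-d}\le\vartheta\le1$. If $p_iq_i\ne0$, the set of $\beta$ with $|\langle p,q\rangle|\le\vartheta$ has measure at most $2\vartheta/|p_iq_i|$. Hence, in $m$ coordinates and for almost every $\beta$,
\begin{equation}\label{first}
\#\{(p,q):|\langle p,q\rangle|\le\vartheta,\ p_iq_i\neq0\text{ for some }i\}\lesssim\vartheta X^{2m-2}.
\end{equation}
There are $O(X^m)$ pairs with all $p_iq_i=0$. A general interval is reduced to a centered one by fixing $q$ and subtracting one solution $p$ from the others.

(b) Fix $d-3$ coordinates and subdivide $I$. It then suffices to show that, for $d=3$ and $|I|=X^{-1}$, the number $h$ of solutions with nonnegative coordinates is $\lesssim X$.

At least $h^3/3$ triples $(p,q,x)$ of solutions satisfy $p_2,q_2\le x_2$. The Jacobian of $(\beta_1,\beta_2)\mapsto(|q|_\beta^2-|p|_\beta^2,|x|_\beta^2-|p|_\beta^2)$ is
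\[J=(q_1^2-p_1^2)(x_2^2-p_2^2)-(x_1^2-p_1^2)(q_2^2-p_2^2).\]
If $p_1\ne q_1$, write $J=(q_1^2-p_1^2)(x_2^2-z)$, where $z$ does not depend on $x_2$ or on the third coordinates. Put $z_0=\sqrt{\max(z,0)}$. Call the triple \emph{good} if $p_1\ne q_1$ and $|x_2-z_0|\ge1$.

Two coordinates of a solution determine the third up to $O(1)$ choices. So only $O(Xh^2)$ of our triples are not good. For a good triple,
\[|J|\ge|q_1^2-p_1^2|\,|x_2-z_0|\max(1,p_2,q_2).\]
Hence $\sum|J|^{-1}\le CX^5\log^3X$, where the sum is over all good triples in the box. The mean number of good triples whose three values lie within $X^{-1}$ of one another is therefore $O(X^3\log^3X)$. It follows that $h^3\lesssim X^3+Xh^2$, so $h\lesssim X$.

(c) Say $x_1x_2\ne0$. Let $B$ be the set of $(p_1,p_2)\in[-2X,2X]^2$ with $|\beta_1x_1p_1+\beta_2x_2p_2|\le1$, and let $h=\#B=O(X)$. We claim that this linear form has modulus $\gtrsim h/X^2$ on $B\setminus\{0\}$.

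For almost every $\beta$, we have $|\beta_1m_1+\beta_2m_2|\ge c_\epsilon|m|^{-1-\epsilon}$ for all $m\in\Z^2\setminus\{0\}$. If $B$ spans the plane, then $h$ is at most a constant times the area of its convex hull. So $h\le CX/|(x_1,x_2)|$, and the claim follows. Otherwise $B\subset\Z v$ for a primitive vector $v$. Then $h\le CX/|v|$ unless $B=\{0\}$, and the form has modulus $\gtrsim(X|v|)^{-1}$ at $v$. The claim follows again.

Now fix $p_3,\dots,p_d$. At most $h$ points $(p_1,p_2)$ give a value in the unit interval, and these values are separated by $\gtrsim h/X^2$. So the sum of the squared counts is $\lesssim h(1+\eta X^2/h)\lesssim\eta X^2$, because $\eta\ge L^{-1}$. Minkowski's inequality in $p_3,\dots,p_d$ gives (c).

(d) Let $\mathcal E=\{x\notin\A:P(x)\ge C_0X^{d-2}\}$, with $C_0$ large.

First consider those $x\in\mathcal E$ with exactly two nonzero coordinates. At least half of the vectors $p$ counted by $P(x)$ are nonzero in those coordinates. So \eqref{first} with $m=2$ gives $\sum P(x)\lesssim\eta X^d$. By (c), $P(x)\lesssim Q$. Hence $\sum P(x)^2\lesssim Q^3L^{2-d}$.

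Next consider those $x\in\mathcal E$ with, say, $x_1x_2x_3\ne0$. Among the $P(x)^2$ pairs $(p,q)$ of counted vectors, only $O(X^{d-2}P(x))$ have $p_1q_2=p_2q_1$. This is at most half of them. Any other pair is counted for a set of $\beta$ of measure at most
\[4\eta^2/|x_1x_2(p_1q_2-p_2q_1)|.\]
By the divisor bound, the determinant takes each nonzero value $\lesssim X^2$ times. Summing over $x,p,q$ gives $\sum P(x)^2\lesssim\eta^2X^{3d-4}\lesssim Q^3/L$ for almost every $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
Put $s=\Theta\tau$, and first omit the factor $\mu^2\mathfrak c^2$. By Poisson summation in $q$, the sum equals
\begin{equation}\label{poisson}
L^d\sum_{p,m\in\Z^d}\widetilde\Phi\big(p/L,\,L(2s\beta p+m)\big),
\end{equation}
where $\widetilde\Phi$ is the Fourier transform in the second variable and $\beta p=(\beta_ip_i)_i$.

Suppose $|s|\le L^{-1-\epsilon}$. Then the terms with $m\ne0$ are negligible. The terms with $m=0$ form a Riemann sum of mesh $L^{-1}$, for a function that varies on a scale at least $L^{-1+\epsilon}$. So \eqref{poisson} equals $L^{2d}\mathscr K(T\tau)[\Phi]$, up to a negligible error.

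Suppose $|s|\ge L^{-1-\epsilon}$. Then $L^{2d}\|\mathscr K(T\tau)\|\le CL^{d+d\epsilon}$ by \eqref{disp}. Also, \eqref{poisson} is bounded by a Schwartz norm of $\Phi$ times $\prod_iF(2\beta_is)$, where
\[F(x)=L\sum_{p\in\Z}\langle p/L\rangle^{-2}\langle L\operatorname{dist}(px,\Z)\rangle^{-2}.\]
In this range of $s$,
\[\int_1^2F(2\beta_is)\,d\beta_i\le CL+C\sum_{p\ne0}\langle p/L\rangle^{-2}\Big(1+\frac1{|sp|}\Big)\le CL^{1+2\epsilon}.\]
So, for almost every $\beta$, the integral of $\prod_iF(2\beta_i\Theta\tau)$ over these $\tau\in[-1,1]$ is $O(L^{d+3d\epsilon})$.

It remains to restore $\mathfrak c^2$. We have
\[1-\mathfrak c^2=\mathbf 1_{p\in\A}+\mathbf 1_{q\in\A}-2\,\mathbf 1_{p\in\A}\mathbf 1_{q\in\A}.\]
The last term contributes $O(L^2)$. By \eqref{poisson}, each of the first two contributes at most $CL^{d-1}\sum_iF(2\beta_is)$. This has integral $O(L^d)$ in $\tau$, because $F$ is $1$-periodic with mean $O(L)$ and $\Theta\ge1$. Since $\mu^2L^{2d}=\rho^2T$ and $\mu^2L^d=\sigma^2y^2$, the lemma follows.
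\end{proof}

\end{document}
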